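\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ff}{\mathfrak{F}}
\newcommand{\db}{\bar\partial}
\newcommand{\se}{\mathsf{E}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ve}{\mathrm{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bet}{\boldsymbol{\eta}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[Loop spaces of rationally connected manifolds]
{Dolbeault cohomology of bounded type on the loop space of a rationally connected manifold}
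\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a rationally connected projective manifold and $LM$ the complex Banach manifold of $W^{1,1}$ maps $S^1\to M$. For every $q$ we compute the $\db$-cohomology of the $(0,q)$-forms on $LM$ whose derivatives are bounded on loops of bounded length. It is a Fock space over $L^\infty(S^1)\otimes H^*(M,\Omega^1)$, represented by iterated integrals. We also compute the cohomology with coefficients in a family of bundles which, for $M=\bp_1$, contains every holomorphic line bundle. For forms invariant under reparametrizations fixing a point no boundedness assumption is needed, and the cohomology is the tensor algebra of $H^*(M,\Omega^1)$.
\end{abstract}

\maketitle

\section{Introduction}

The maps of a fixed class $C^k$ or $W^{k,p}$ from $S^1=\br/\bz$ to a compact complex manifold $M$ form an infinite dimensional complex manifold \cite{l}. Following heuristic ideas of Witten \cite{w}, Lempert and Zhang \cite{lz} proposed to compute the Dolbeault groups of these loop spaces and to learn from them about $M$. They determined $H^{0,1}$ when $M=\bp_1$. From this Zhang \cite{z2} obtained the Picard group, and with his earlier work on sections \cite{z1} he settled the equivariant embedding question of Millson and Zombro \cite{mz}; see \cite{ai} for a version without equivariance. In degree zero there are also results for rationally connected manifolds \cite{ls} and for flag manifolds \cite{mns}. As far as we know, the literature contains no computation in degree two or higher, even for $\bp_1$.

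In this paper we treat all degrees and all rationally connected projective manifolds $M$, under a growth condition on the forms. Let $LM$ be the space of $W^{1,1}$ loops. Up to the position of the loop, the $W^{1,1}$ norm is its length. We say that a smooth form on $LM$ has \emph{bounded type} if it is bounded, with all its derivatives, on every set of loops of bounded length. This is the usual notion of bounded type in infinite dimensional holomorphy \cite{di}, and it is preserved by diffeomorphisms of $S^1$. We write $H_b^{0,q}$ for the $\db$-cohomology of such forms.

Put
$$V=\bigoplus_{r\ge1}V^r,\qquad V^r=H^r(M,\Omega^1),$$
and represent $V$ by harmonic $(1,r)$-forms for a K\"ahler metric. For $\alpha\in V^r$ and $\eta\in TM$, let $\alpha(\eta)$ be the $(0,r)$-part of the contraction $\iota_\eta\alpha$. With $\Delta_n=\{0<t_1<\dots<t_n<1\}$, consider the Fock space
$$\ff=\bigoplus_{n\ge0}L^\infty(\Delta_n)\otimes V^{\otimes n},$$
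graded by the total degree in $V$. Only the terms with $n\le q$ contribute to $\ff^q$. Each element of $\ff$ defines a $\db$-closed form of bounded type,
\begin{equation}\label{iter}
I(K\otimes\alpha_1\otimes\dots\otimes\alpha_n)=\int_{\Delta_n}K(t)\,\alpha_1(\dot x(t_1))\wedge\dots\wedge\alpha_n(\dot x(t_n))\,dt .
\end{equation}
Let $\ev:LM\to M^k$ be the evaluation at $k\ge0$ distinct points of $S^1$, and let $E\to M^k$ be a holomorphic vector bundle. Our main results are as follows.

\begin{thm}\label{main}
If $M$ is a rationally connected projective manifold, then $I$ induces an isomorphism $\ff^q\simeq H^{0,q}_b(LM)$ for every $q$. More generally, $\beta\otimes K\mapsto \ev^*\beta\wedge I(K)$ induces an isomorphism
$$H^*(M^k,E)\otimes\ff\simeq H_b^{0,*}(LM,\ev^*E).$$
\end{thm}

For example, $H_b^{0,q}(L\bp_n)\simeq L^\infty(\Delta_q)$. For a cubic threefold, $H^{0,2}_b(LM)$ has the further summand $L^\infty(S^1)\otimes H^{1,2}(M)$. Thus the loop space detects the tangent space of the intermediate Jacobian, although $H^*(M,\co)=\bc$.

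An element $\varphi$ of $\ff^1=L^\infty(S^1,H^2(M,\bc))$ defines a holomorphic line bundle $\Lambda_\varphi$, namely the trivial smooth bundle with the operator $\db+2\pi iI(\varphi)$. Call $\varphi$ an \emph{integral step function} if, up to a null set, it takes values in $H^2(M,\bz)$ and is constant between finitely many points.

\begin{thm}\label{line}
If $\varphi$ is an integral step function, with jump $c_1(L_j)$ at $t_j$, then there is an isomorphism $\Lambda_\varphi\simeq\bigotimes_j\ev_{t_j}^*L_j$ preserving bounded type. For every other $\varphi$,
$$H_b^{0,q}(LM,\Lambda_\varphi\otimes\ev^*E)=0\qquad\text{for all } q \text{ and } E.$$
\end{thm}

For the Riemann sphere this accounts for the whole Picard group found in \cite{z2}.

\begin{cor}\label{sphere}
The map $H_b^{0,1}(L\bp_1)\to H^{0,1}(L\bp_1)$ is bijective, and every holomorphic line bundle on $L\bp_1$ is isomorphic to some $\Lambda=\Lambda_\varphi\otimes\ev_0^*\co(d)$. All $H_b^{0,q}(L\bp_1,\Lambda)$ vanish unless $\varphi$ is an integral step function. In that case $\Lambda\simeq\bigotimes\ev_{t_j}^*\co(d_j)$ with distinct $t_j$. If $m$ of the $d_j$ are negative, the groups then vanish for $q<m$, and
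$$H_b^{0,q}(L\bp_1,\Lambda)\simeq\bc^{\prod|d_j+1|}\otimes L^\infty(\Delta_{q-m}),\qquad q\ge m.$$
\end{cor}

It was suggested in \cite{lz} that the Dolbeault groups be studied as representations of the diffeomorphism group of $S^1$. By Theorem \ref{main} the fixed subspace of $H_b^{0,q}(LM)$ is finite dimensional, see Corollary \ref{fixed}. If the forms themselves are invariant, the growth condition can be dropped, and the Hilbert manifold of $W^{1,2}$ loops is covered as well.

\begin{thm}\label{inv}
Let $M$ be as above and $1\le p<\infty$. On the space of $W^{1,p}$ loops in $M$, consider the $\db$-complex of all smooth $(0,*)$-forms invariant under the orientation preserving diffeomorphisms of $S^1$ that fix $0$. The integrals \eqref{iter} with $K=1$ identify its cohomology with $\bigoplus_{n\ge0} V^{\otimes n}$. In particular, it is finite dimensional in each degree.
\end{thm}

We do not determine the cohomology of the complex of all smooth forms in degrees $q\ge2$, nor whether $H_b^{0,q}(LM)$ injects into it. The classes of \cite{lz} that involve higher powers or derivatives of $\dot x$ exist only on spaces of more regular loops, and they do not occur here.

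Theorems \ref{main} and \ref{inv} are analogues for $\db$ of Chen's de Rham theorem \cite{ch}, with rational connectedness in the role of simple connectedness. As in topology, we argue by induction along the path fibration. Two formulas make this possible without a Dolbeault lemma in infinite dimensions. The first recovers a function $u$ on paths with fixed endpoints from $\db u$. It is a quantitative form of the Liouville theorem of Lempert and Szab\'o \cite[Theorem 1.5]{ls}, and like their proof it uses families of rational curves. The second recovers a form on paths with a free endpoint from its derivative at that endpoint. It is a deterministic relative of the formulas of Clark \cite{cl} and Dupire \cite{du}; for unparametrized paths compare \cite{ch,ka}.

Section \ref{pre} introduces forms of bounded type and a spectral sequence. The first formula is proved in Section \ref{liouville}. The second is proved in Section \ref{map}, together with Theorem \ref{main}. Section \ref{bundles} deals with line bundles and Section \ref{invariants} with reparametrizations.

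\section{Preliminaries}\label{pre}

Throughout, $M$ is a rationally connected projective manifold. It is simply connected \cite{ca}. We have $H^0(M,\Omega^r)=H^r(M,\co)=0$ for $r\ge1$, and every point lies on a rational curve $h:\bp_1\to M$ with $h^*TM$ ample \cite[IV.3]{ko}. Hence $V^1=H^2(M,\bc)$ and $\mathrm{Pic}(M)\simeq H^2(M,\bz)=\Hom(\pi_2(M),\bz)$. Since $H^1(\bp_1,h^*TM(-2))=0$, the deformations of $h$ with fixed value at $\infty$ form a manifold on which evaluation at $0$ is a submersion. So every point has a coordinate neighborhood $W$ with a holomorphic map
\begin{equation}\label{curves}
c:W\times\bp_1\to M,\qquad c(y,0)=y,\quad c(y,\infty)\text{ independent of }y.
\end{equation}

For a finite dimensional manifold $N$ put $PN=W^{1,1}([0,1],N)$. By a \emph{space} we mean a Banach manifold
$$X=\{(r,x)\in R\times PN:\ x(0)=a(r),\ x(1)=b(r)\},$$
where $R$ is a finite dimensional manifold and $a,b:R\to N$ are smooth. A subset of $X$ is \emph{bounded} if on it $r$ and all $x(t)$ stay in compact sets and the length of $x$ is bounded. As $T(PN)=P(TN)$ and $PN\times PN'=P(N\times N')$, tangent bundles, their fiber sums, and manifolds of composable paths are again spaces.

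A smooth map $F$ from a space to a space, or to a Banach space, has \emph{bounded type} if each iterated tangent map $T^jF$, $j\ge0$, takes bounded sets to bounded sets. A family of maps is \emph{bounded} if this holds uniformly. We apply these terms to a $q$-form by viewing it as a function on $TX^{\oplus q}$. Coefficients in a vector bundle over $R$ are handled by writing the bundle as a smooth direct summand of a trivial one.

Composition of paths with a smooth map $N\to N'$ has bounded type. Cutting, concatenating, and reparametrizing by nondecreasing piecewise linear maps commute with $T$ and do not increase the total length. They therefore give bounded families, however the reparametrizations are chosen. This is our reason for using $W^{1,1}$. Put
$$x^{[t]}(\tau)=x(\min(\tau/t,1)),\qquad 0<t\le1.$$
Both $x^{[t]}$ and the path $x(t\,\cdot)$, $0\le t\le1$, depend continuously on $t$, because dilations act continuously on $L^1$.

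For estimates we embed $N$ in some $\br^d$ and pull back by a tubular retraction. This replaces $N$ by an open subset of $\br^d$, and $X$ by an open subset of $R\times W_0^{1,1}([0,1],\br^d)$. Bounded type then means that all Fr\'echet derivatives are bounded on bounded sets. In particular it is preserved by exterior differentiation, hence by $\db$.

The letter $B$ will always denote a dual Banach space. We fix a free ultrafilter on $\mathbb N$ and write $\Lim$ for the pointwise weak$^*$ limit along it.

\begin{prop}\label{lim}
If $(f_n)$ is a bounded family of $B$-valued forms, then $\Lim f_n$ has bounded type. The operation $\Lim$ commutes with pull-backs and with differentiation.
\end{prop}
\begin{proof}
It is enough to treat functions. Let $G_j$ be the pointwise weak$^*$ limit of the $j$-th derivatives of $f_n$. It is bounded on bounded sets. Taylor's inequality passes to the limit and gives, locally,
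$$\|G_j(x+h)-G_j(x)-G_{j+1}(x)h\|\le C\|h\|^2.$$
So $G_0$ is smooth, with derivatives $G_j$.
\end{proof}

When $N=M$ we write $P_R$ for the space $X$ above. Let $R=S\times Q$, where $S$ is a real and $Q$ a complex manifold, and let $a,b$ be holomorphic along $Q$. Then the fibers of $P_{S\times Q}\to S$ are complex manifolds. Given a holomorphic vector bundle $E\to Q$, let $\ca(P_{S\times Q}/S;E\otimes B)$ be the $\db$-complex of $(0,*)$-forms along these fibers that have bounded type jointly in all variables. A tangent vector is \emph{vertical} if its projection to $S\times Q$ is zero. We write $f^\ve$ for the restriction of $f$ to vertical vectors.

Define $\ff(B)=\bigoplus_n\Hom(L^1(\Delta_n),B)\otimes V^{\otimes n}$, so that $\ff(\bc)=\ff$. The wedge product in \eqref{iter} is an $L^1(\Delta_n)$-valued form of bounded type on $PM$. It is $\db$-closed: on the dense set of smooth paths each factor is the pull-back of the closed form $\alpha(\eta)$ on $TM$ by the holomorphic map $x\mapsto\dot x(t)$. So $I(K)$ is a closed $B$-valued form for each $K\in\ff(B)$. We are going to prove the following statement by induction on $q$.
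\begin{itemize}
\item[$(\mathrm H_q)$] For all $S$, all $(a,b):S\to M\times M$ and all $B$, the map
$$I:C^\infty(S,\ff^q(B))\to H^q\big(\ca(P_S/S;B)\big)$$
is bijective.
\end{itemize}

\begin{prop}\label{ss}
Let $Q$ be compact. There is a first quadrant spectral sequence converging to the cohomology of $\ca(P_{S\times Q}/S;E\otimes B)$, with
$$\se_1^{r,j}=H^j\big(\ca(P_{S\times Q}/S\times Q;\,\Lambda^{0,r}Q\otimes E\otimes B)\big).$$
If $(\mathrm H_j)$ holds, then $\se_2^{r,j}=C^\infty(S,H^r(Q,E)\otimes\ff^j(B))$. Each element of this group is represented by a closed form $\sum\beta\wedge I(K)$, so all higher differentials vanish on it.
\end{prop}
\begin{proof}
In degree $n$, let $F^r$ consist of the forms that vanish whenever more than $n-r$ arguments are vertical. Choose complex linear maps $\Pi(y,z):T_zM\to T_yM$ that are smooth in $(y,z)$ and equal to the identity for $y=z$. Then
$$t\mapsto(1-t)\,\Pi(x(t),x(0))\,a_*\zeta+t\,\Pi(x(t),x(1))\,b_*\zeta$$
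is a complex linear lift of $\zeta\in TQ$, of bounded type. So every vertical form of bounded type extends, and $F^r/F^{r+1}$ is the vertical complex with coefficients in $\Lambda^{0,r}Q\otimes E\otimes B$. This gives $\se_1$.

Both $I$ and the vertical $\db$ are linear over $C^\infty(S\times Q)$. Hence $(\mathrm H_j)$ identifies $\se_1^{r,j}$ with the smooth sections of $\Lambda^{0,r}Q\otimes E\otimes\ff^j(B)$ over $S\times Q$. Since iterated integrals are closed on all of $PM$, the first differential is $\db_Q$. The Green operator of $Q$ acts on Banach valued forms with smooth parameters, so Hodge theory gives $\se_2$.
\end{proof}

\section{An integral formula on path spaces}\label{liouville}

In this section we express differences of values of a function on paths through its $\db$. We then use the formula to move the endpoint of the paths on which a closed form is defined.

Let $U$ be a manifold mapping to $M\times M$, and let $P_z$ be the fiber of $P_U$ over $z\in U$. A 1-form $g$ on $P_z$ is a function on $TP_z$; let $g'$ be the differential of this function. We call a family of linear functionals $T=(T_z)$ \emph{admissible} if, locally in $z$, it is a finite sum of terms
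$$T_z(g)=\int_\Gamma m_\gamma(z)\,g'(\Xi_\gamma(z))\,d\gamma .$$
Here $\Gamma$ is a manifold with a finite measure, and $m_\gamma(z)\in\bc$ and $\Xi_\gamma(z)\in TTP_z$ are continuous in $\gamma$ and form bounded families of functions of $z$. Values $g(v)$ may also occur, by Euler's identity. Admissible families can be patched by a partition of unity on $U$.

Suppose that $g$ is $B$-valued, depends also on a point $y$ of a space lying over $U$, and has bounded type jointly. Differentiation under the integral sign shows that $Tg$ is a function of $y$ of bounded type. It also shows that $T$ commutes with the derivatives in $y$ that keep $z$ fixed.

For $\alpha\in V^1$, the 1-form $\Theta=2\pi i\int_0^1\iota_{\dot x(t)}\alpha\,dt$ is $d$-closed on each $P_z$. Put $\nabla=d+\Theta$, and let $\db_\alpha=\db+2\pi iI(1\otimes\alpha)$ be its $(0,1)$-part. Only $\alpha=0$ is needed before Section \ref{bundles}.

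\begin{prop}\label{formula}
Let $\sigma^\lambda(z)\in P_z$, $0\le\lambda\le1$. Assume that $\sigma^\lambda(z)(t)$ is smooth in $(\lambda,z,t)$, and independent of $\lambda$ for $t\notin[1/4,3/4]$. Put $\kappa_\lambda=\int_0^\lambda\Theta(\partial_\mu\sigma^\mu)\,d\mu$. Then there is an admissible $T$ such that
$$e^{\kappa_1}u(\sigma^1(z))-u(\sigma^0(z))=T_z(\db_\alpha u)$$
for all functions $u$ of bounded type on $P_z$.
\end{prop}
\begin{proof}
The left side equals $\int_0^1e^{\kappa_\lambda}\nabla u(\partial_\lambda\sigma^\lambda)\,d\lambda$. Work locally in $z$, and split $\partial_\lambda\sigma^\lambda$ by a finite partition of unity in $(\lambda,t)$. It then suffices to represent $\nabla u(\xi)$ in the following situation. The path $x$ and the field $\xi$ along it depend smoothly on parameters. The field is supported inside an interval $[t_0,t_1]\subset(0,1)$, and $x$ maps this interval into a compact subset of some $W$ as in \eqref{curves}.

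Let $\rho$ be a trapezoidal function supported in $[t_0,t_1]$ and equal to $1$ on the support of $\xi$. For $w\in\bc$ and small real $\ep$ set
$$x^\ep_w(t)=c\big(x(t)+\ep\xi(t),\,w\rho(t)\big),\qquad t\in[t_0,t_1],$$
and $x_w^\ep(t)=x(t)$ elsewhere. This path lies in $P_z$ and is holomorphic in $w$. Put $e_w^\ep=\partial_r|_{r=1}\,x^\ep_{rw}$. The pull-back of $\Theta$ to the $(\ep,w)$-space is $dA$ for a function $A$ with $A(0,0)=0$. Let
$$G(w)=\partial_\ep|_{0}\big(e^Au(x^\ep_w)\big)=e^{A(0,w)}\,\nabla u(\partial_\ep|_0\,x_w^\ep).$$
Then $G(0)=\nabla u(\xi)$, and $\bar w\,\partial G/\partial\bar w=\partial_\ep|_0\big(e^Ag(e_w^\ep)\big)$ with $g=\db_\alpha u$. We shall see that $G(w)\to0$ as $w\to\infty$. The Cauchy--Pompeiu formula then gives
\begin{equation}\label{cp}
\nabla u(\xi)=-\frac1\pi\int_{\bc}\partial_\ep|_0\big(e^Ag(e^\ep_w)\big)\,\frac{d^2w}{|w|^2}.
\end{equation}

It remains to estimate the ingredients. All bounds below include the derivatives in the parameters.

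The path $t\mapsto w\rho(t)$ runs up and down a meridian of $\bp_1$, so its spherical length is bounded independently of $w$. The radial vector field is smooth on $\bp_1$, and $c_*$ turns it into a smooth map $e:W\times\bp_1\to TM$. We have $e_w^\ep=e(x+\ep\xi,w\rho)$. Hence the $e^\ep_w$ form a bounded family of paths in $TM$, lying over the $x_w^\ep$.

The derivative $\partial_\ep e_w^\ep$ is supported where $\rho=1$. There it is $\partial_ye(\cdot,w)$ applied to $\xi$. Since $e(y,\infty)$ does not depend on $y$, the tangent vectors $|w|\,\partial_\ep e^\ep_w$, $|w|\ge1$, form a bounded family. The same follows for $|w|\,\partial_\ep x_w^\ep$ and for $|w|\,\partial_\ep A=\Theta(|w|\,\partial_\ep x^\ep_w)$. For $0<|w|\le1$, the vectors $e^\ep_w/|w|$ form a bounded family.

Finally, $A(0,w)=\int_0^1\Theta(\partial_rx^0_{rw})\,dr$. The $t$- and $r$-derivatives of $rw\rho(t)$ are real multiples of $w$, so the term containing $\dot\rho$ drops out. Thus
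$$A(0,w)=2\pi i\int_{t_0}^{t_1}dt\int_{[0,w\rho(t)]}\iota_{\dot x(t)}c^*\alpha .$$
The inner integral is that of a smooth 1-form on $\bp_1$ over an arc of a meridian. So $A(0,w)$ is bounded.

It follows that $G(w)=O(1/|w|)$. It also follows that the right side of \eqref{cp} is an admissible functional of $g$, for the finite measure $\min(|w|,|w|^{-1})\,|w|^{-2}d^2w$.
\end{proof}

Cover $M\times M$ by finitely many open sets $U_i$, with holomorphic maps $\sigma_i:U_i\to PM$ of the following kind. The path $\sigma_i(z,z')$ is smooth, runs from $z$ to $z'$, and is stationary on $[0,1/4]$ and on $[3/4,1]$. It is constant if $z=z'$. Near the diagonal one takes segments in a coordinate ball. Away from the diagonal one joins two such segments by a fixed path. Let $(\chi_i)$ be a partition of unity subordinate to $(U_i)$.

As $M$ is simply connected, $\sigma_i$ and $\sigma_j$ are joined, locally on $U_i\cap U_j$, by a homotopy as in Proposition \ref{formula}. So there are admissible $T_{ij}$ over $U_i\cap U_j$ with
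$$u(\sigma_i)-u(\sigma_j)=T_{ij}(\db u).$$

If $x_1(1)=x_2(0)$, let $x_1*_nx_2$ be the path that runs through $x_1$ on $[0,1-1/n]$ and through $x_2$ on $[1-1/n,1]$. The maps $*_n$ are holomorphic and form a bounded family. For a form $f$ of bounded type on paths, Proposition \ref{lim} gives a form
$$\hat f=\Lim\,(*_n)^*f$$
of bounded type on composable pairs, and $f\mapsto\hat f$ commutes with $\db$. Since $x^{[1-1/n]}\to x$, the form $\hat f$ restricts to $f$ on the pairs in which $x_2$ is constant.

Let $f\in\ca^q(P_S/S;B)$ be closed. When $s$ and the junction $z=x_1(1)$ are fixed, the composable pairs form a product. On it $\hat f$ splits into components $\hat f^{j,q-j}$, and $\db_2\hat f^{q,0}=-\db_1\hat f^{q-1,1}$. Applying $T_{ij}$ in the second variable, we get
\begin{equation}\label{tails}
\hat f^{q,0}(\cdot,\sigma_i)-\hat f^{q,0}(\cdot,\sigma_j)=\db_1k_{ij},\qquad k_{ij}=\pm T_{ij}\hat f^{q-1,1},
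\end{equation}
where $\sigma_i$ and $\sigma_j$ are taken at $(z,b(s))$. The forms $k_{ij}$ have bounded type.

From now on $Y$ denotes the space of paths that start at $a(s)$ and have a free endpoint. That is, $Y=P_{S\times M}$ for the map $(s,z)\mapsto(a(s),z)$.

\begin{lem}\label{extend}
\textup{(a)} For each closed $f\in\ca^q(P_S/S;B)$ there is $g\in\ca^q(Y/S;B)$ such that $\db g\in F^2$, and $g^\ve=f$ over the set $z=b(s)$.

\textup{(b)} If $K\in C^\infty(S,\ff^q(B))$ and $I(K)$ is exact in $\ca(P_S/S;B)$, then $I(K)^\ve$ is exact in $\ca(Y/S\times M;B)$.
\end{lem}
\begin{proof}
(a) Let $f_i$ be the pull-back of $\hat f$ by $x\mapsto(x,\sigma_i(x(1),b(s)))$. It is a closed form on the part of $Y$ where $(z,b(s))\in U_i$. Extend the vertical forms $k_{ij}$ as in the proof of Proposition \ref{ss}. By \eqref{tails}, $f_i-f_j-\db k_{ij}\in F^1$. Set
\begin{equation}\label{patch}
g=\sum_i\chi_if_i+\sum_{i,j}\chi_j\,\db\chi_i\wedge k_{ij}.
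\end{equation}
Then
$$\db g=\sum_{i,j}\chi_j\,\db\chi_i\wedge(f_i-f_j-\db k_{ij})+\sum_{i,j}\db\chi_j\wedge\db\chi_i\wedge k_{ij}\in F^2 .$$
For $z=b(s)$ the paths $\sigma_i$ are constant, so there $g^\ve=f$.

(b) Take $f=I(K)=\db h$. Every element of $V$ has positive degree. So on tangent vectors that vanish along $x_2$, the form $(*_n)^*f$ does not change when $x_2$ is replaced by a constant path. Hence $f_i^\ve=I(K)^\ve$. Defining $h_i$ in the same way as $f_i$, we obtain $I(K)^\ve=\db\sum\chi_ih_i^\ve$.
\end{proof}

\begin{lem}\label{omega}
If $f\in\ca^q(Y/S;\Omega^1\otimes B)$ is closed, then $f^\ve$ is exact in $\ca(Y/S\times M;\Omega^1\otimes B)$.
\end{lem}
\begin{proof}
On the part of $Y\times M$ where $(z,z')\in U_i$, with $z=x(1)$, pull $f$ back by $(x,z')\mapsto x*_n\sigma_i(z,z')$. Let $f_i$ be the limit $\Lim$ of these forms. It has values in $\Omega^1_{z'}\otimes B$.

Regard $(s,z)$ as a parameter. Then $f_i$ is a closed form in $(x,z')$, and these variables range over a product. The components of $f_i$ and $f_j$ without $d\bar z'$ are related by \eqref{tails}, applied to $f^\ve$. So \eqref{patch} gives a form $g$ in $(x,z')$ such that each term of $\db g$ contains at least two differentials $d\bar z'$. In particular,
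$$\db_{z'}g^{q,0}=-\db_xg^{q-1,1}.$$
Since $H^0(M,\Omega^1)=0$, Hodge theory provides a continuous left inverse $\mathcal G$ of $\db_{z'}$ on the smooth sections of $\Omega^1$. It acts with parameters and preserves bounded type. Thus $g^{q,0}=\pm\db_x\,\mathcal Gg^{q-1,1}$. For $z'=z$ the left side is $f^\ve$.
\end{proof}

\section{The map $I:\ff\to H_b^{0,*}(LM)$}\label{map}

In this section we reduce scalar forms on $Y$ to $\Omega^1$-valued ones by differentiating at the endpoint. Then we carry out the induction and prove Theorem \ref{main}.

Let $Z=P_{S\times TM}$ be the space of triples $(s,y,\eta)$ with $(s,y)\in Y$ and $\eta\in T_{y(1)}M$. Let $\cw(B)\subset\ca(Z/S;B)$ be the subcomplex of forms that are homogeneous of degree one under $\eta\mapsto r\eta$, $r>0$. In local coordinates on $M$ they read
$$\sum_j\eta_jw_j+\sum_j(\bar\eta_jw_j'+d\bar\eta_j\wedge w_j''),$$
with forms $w_j,w_j',w''_j$ on $Y$. The two sums have weights $1$ and $-1$ under $\eta\mapsto e^{i\tau}\eta$, so they give a decomposition into subcomplexes. The first is $\ca(Y/S;\Omega^1\otimes B)$. The second is acyclic, because contraction with $\sum\bar\eta_j\,\partial/\partial\bar\eta_j$ is a contracting homotopy.

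Put $B'=\Hom(L^1[0,1],B)$, again a dual space. Direct image of measures under
\begin{equation}\label{cone}
\Delta_{m-1}\times(0,1)\to\Delta_m,\qquad(u,t)\mapsto(tu,t),
\end{equation}
identifies $\Hom(L^1(\Delta_m),B)$ with $\Hom(L^1(\Delta_{m-1}),B')$. Hence
$$\ff^q(B)=(\ff(B')\otimes V)^q,\qquad q>0.$$
If $K$ corresponds to $\sum K'\otimes\alpha$, write $I^\flat(K)=\sum I(K')\wedge\alpha(\eta)\in\cw(B')$.

\begin{prop}\label{clark}
There are chain maps
$$D:\ca(Y/S;B)\to\cw(B'),\qquad J:\cw(B')\to\ca(Y/S;B)$$
with $JDf=f-f_0$. Here $f_0$ is the value of $f$ at the constant path $a(s)$ if $\deg f=0$, and $f_0=0$ otherwise. Moreover $DI(K)=I^\flat(K)$ for $K\in C^\infty(S,\ff^q(B))$, $q>0$.
\end{prop}
\begin{proof}
We omit $s$ from the notation. A $q$-form on $Y$ is a function $f(\bx)$ of a path $\bx=(x,v_1,\dots,v_q)$ in $N=TM^{\oplus q}$. Let $f'(\bx;\cdot)$ be its differential. A $q$-form in $\cw(B')$ is a function $w(\by,\bet)$ of a path $\by$ in $N$ and a vector $\bet\in T_{\by(1)}N$, and it is real linear in $\bet$. The formulas below are compatible with smooth maps of $N$. So for estimates we may take $N$ open in $\br^d$ and write $w=\sum\bet_jw_j(\by)$.

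Let $\mathrm{tr}:L^1([0,1],B')\to B$ be the bounded map given by $\mathrm{tr}(k\otimes\beta)=\beta(k)$. Define
$$Jw(\bx)=\mathrm{tr}\big[\,t\mapsto w(\bx(t\,\cdot),\dot\bx(t))\,\big].$$
The maps $\bx\mapsto\bx(t\,\cdot)$ are linear, uniformly bounded, and strongly continuous in $t$. So $\bx\mapsto[t\mapsto w_j(\bx(t\,\cdot))]$ has bounded type with values in $C([0,1],B')$. Multiplying by $\dot\bx_j\in L^1$, we see that $Jw$ has bounded type. On smooth paths, $w(\bx(t\,\cdot),\dot\bx(t))$ is the pull-back of $w$ by the holomorphic map $x\mapsto(x(t\,\cdot),\dot x(t))$. By density, $Jw$ is a $(0,q)$-form and $J$ commutes with $\db$.

To define $D$, let $t_i=i/n$. For real $k\in L^1[0,1]$, let $k_i$ be the primitive of $k\,1_{[t_i,t_{i+1}]}$ that vanishes at $0$. Set
$$D_nf(\by,\bet)(k)=\sum_{i=1}^{n-1}f'\big(\by^{[t_i]};\,k_i\bet\big),$$
and extend complex linearly in $k$. This makes sense because $\by^{[t_i]}$ is constant on the support of $k_i$. In holomorphic coordinates near $y(1)$, the $i$-th term is $\partial_\ep|_0$ of the pull-back of $f$ by the holomorphic map $(y,\eta)\mapsto y^{[t_i]}+\ep k_i\eta$. So $D_n$ is a chain map into $\cw(B')$. The $i$-th term and its derivatives are $O(\int_{t_i}^{t_{i+1}}|k|)$ on bounded sets, uniformly in $i$ and $n$. Hence $(D_nf)$ is a bounded family, and $D=\Lim D_n$ is a chain map.

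Fix $\bx$. The $B'$-valued functions $t\mapsto(D_nf)_j(\bx(t\,\cdot))$ are uniformly bounded and equicontinuous. Approximating them by step functions on a fixed partition shows that $JDf(\bx)=\Lim JD_nf(\bx)$. Using the partition $(t_i)$ instead, we find
$$JD_nf(\bx)=\sum_{i=1}^{n-1}f'(\bx_{(i)};\,\bx_{(i+1)}-\bx_{(i)})+o(1),$$
where $\bx_{(i)}(t)=\bx(\min(t,t_i))$. The norms of the increments have a bounded sum, and their maximum tends to zero. By Taylor's formula the right side tends to $f(\bx)-f(\bx_{(0)})$. All $v_j(0)$ vanish, so $f(\bx_{(0)})=f_0$.

Now let $f=I(K\otimes\alpha_1\otimes\dots\otimes\alpha_m)$, $m\ge1$. After time $t_i$ the path $y^{[t_i]}+\ep k_i\eta$ has velocity $\ep k\,1_{[t_i,t_{i+1}]}\eta$. So the term linear in $\ep$ comes from the part of $\Delta_m$ where only the last variable exceeds $t_i$. It is obtained by applying $K$ to the direct image of
$$\alpha_1(\dot y(u_1))\wedge\dots\wedge\alpha_{m-1}(\dot y(u_{m-1}))\wedge\alpha_m(\eta)\,k(t)\,du\,dt,\qquad t\in[t_i,t_{i+1}],$$
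under $(u,t)\mapsto(t_iu,t)$. As $n\to\infty$, the sum of these images over $i$ converges in $L^1$ to the direct image under \eqref{cone}. This proves $DI=I^\flat$.
\end{proof}

\begin{thm}\label{fiber}
The statement $(\mathrm H_q)$ holds for all $q\ge0$.
\end{thm}
\begin{proof}
Assume $(\mathrm H_j)$ for all $j<q$.

First we show that, for every $B$, the natural map
\begin{equation}\label{step1}
C^\infty\big(S,(\ff(B)\otimes V)^q\big)\to H^q\big(\ca(Y/S;\Omega^1\otimes B)\big)=H^q(\cw(B))
\end{equation}
is bijective. Apply Proposition \ref{ss} with $Q=M$ and $E=\Omega^1$. For $j<q$ we have $\se_2^{r,j}=C^\infty(S,V^r\otimes\ff^j(B))$, where $V^0=0$, and all higher differentials vanish on these groups. This covers every term of total degree $q-1$. Hence $\se_\infty^{r,q-r}=\se_2^{r,q-r}$ for $r\ge1$. By Lemma \ref{omega}, $\se_\infty^{0,q}=0$. So \eqref{step1} is bijective.

Next we show that
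\begin{equation}\label{step2}
I:C^\infty(S,\ff^q(B))\to H^q\big(\ca(Y/S;B)\big)
\end{equation}
is bijective. Let $g$ be a closed $q$-form on $Y$, and use \eqref{step1} for $B'$. If $q=0$, then $Dg=0$ and $g=g_0$ is a function on $S$. If $q>0$, then
$$Dg=I^\flat(K)+\db w=DI(K)+\db w$$
for some $K$ and $w$. Applying $J$ gives $g=I(K)+\db Jw$. If $I(K)$ is exact, then so is $DI(K)=I^\flat(K)$, and $K=0$.

Finally, apply Proposition \ref{ss} to $Y$ with $E=\co$. Now
$$\se_2^{r,j}=0\qquad\text{for } r\ge1,\ j<q.$$
Therefore $g\mapsto g^\ve$ identifies $H^q(\ca(Y/S;B))$ with $\se_2^{0,q}\subset\se_1^{0,q}$.

Let $f\in\ca^q(P_S/S;B)$ be closed. The form $g$ of Lemma \ref{extend}(a) defines an element of $\se_2^{0,q}$. By \eqref{step2}, $g^\ve$ is cohomologous to some $I(K)^\ve$ in the vertical complex. Restricting to $z=b(s)$, we see that $f-I(K)$ is exact. Conversely, suppose $I(K)$ is exact on $P_S$. By Lemma \ref{extend}(b) its image in $\se_1^{0,q}$ is zero. So $I(K)$ is exact on $Y$, and $K=0$ by \eqref{step2}.
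\end{proof}

It is often convenient to extend a kernel in $L^\infty(\Delta_n)\otimes V^{\otimes n}$ to a $V^{\otimes n}$-valued function on $[0,1]^n$ that is symmetric in the graded sense. Then \eqref{iter} is $1/n!$ times an integral over the cube.

\begin{proof}[Proof of Theorem \ref{main}]
Since $H^*(M,\co)=\bc$, adding an evaluation point and pulling $E$ back changes neither side. So assume that $0$ is one of the points. Cut each loop at the $k$ points and rescale the arcs to $[0,1]$. This identifies $LM$ with the space $P_Q$ for the rationally connected target $M^k$, where $Q=M^k$, $a$ is the identity and $b$ is the cyclic shift. The identification preserves bounded type.

By the K\"unneth formula, the space $V$ of $M^k$ is $V^{\oplus k}$. A graded symmetric $(V^{\oplus k})^{\otimes n}$-valued kernel on $[0,1]^n$ is the same as a graded symmetric $V^{\otimes n}$-valued kernel on $([0,1]\times\{1,\dots,k\})^n$. So the iterated integrals for $M^k$ are exactly the forms \eqref{iter}.

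Now apply Theorem \ref{fiber} and Proposition \ref{ss}, with $S$ a point. We get $\se_2=H^*(M^k,E)\otimes\ff$, and this group is represented by the closed forms $\sum\ev^*\beta\wedge I(K)$. So the spectral sequence degenerates, and the theorem follows.
\end{proof}

\section{The line bundles $\Lambda_\varphi$}\label{bundles}

In this section we prove Theorem \ref{line} and Corollary \ref{sphere}. Near a given loop, $I(\varphi)$ is $\db$-exact, as one sees by cutting the loop into arcs that lie in coordinate balls. So $\Lambda_\varphi$ is a locally trivial holomorphic bundle. To prove vanishing we insert a second loop into a short time interval, on which $\varphi$ looks like a non-integral constant.

\begin{lem}\label{window}
Suppose $\varphi$ is not an integral step function. After a rotation, and possibly a reflection, of $S^1$, there are increasing piecewise linear homeomorphisms $\gamma_n:[0,1]\to[0,1/n]$ such that $\varphi\circ\gamma_n$ converges weak$^*$ to a constant $\alpha\notin H^2(M,\bz)$.
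\end{lem}
\begin{proof}
If $\varphi$ has a Lebesgue point with a non-integral value, move it to $0$ and take $\gamma_n(t)=t/n$.

Otherwise $\varphi$ takes almost everywhere only finitely many values, all integral. By compactness of $S^1$ there is a point, and a side of it, such that $\varphi$ is not essentially constant on any interval adjacent to the point on that side. We may assume that these intervals are $(0,\delta)$. Then two distinct values $\alpha',\alpha''$ are taken on sets of positive measure in every $(0,\delta)$.

By the density theorem we can find $2n$ disjoint closed intervals in $(0,1/n)$ on which, alternately from left to right, $\varphi$ equals $\alpha'$ and $\alpha''$ outside a set of relative measure $1/n$. Fix an irrational $\lambda\in(0,1)$. Let $\gamma_n$ map onto these intervals, affinely, intervals of alternate lengths $\lambda(n-1)/n^2$ and $(1-\lambda)(n-1)/n^2$. Then $\varphi\circ\gamma_n$ tends weak$^*$ to $\lambda\alpha'+(1-\lambda)\alpha''$, which is not integral.
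\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Give a line bundle $L\to M$ a metric whose Chern form $\alpha$ is harmonic. Parallel transport backwards along $x|_{[t_0,t_1]}$ is a unit section $p$ of $\ev_{t_0}^*L\otimes\ev_{t_1}^*L^{-1}$. Its covariant derivative is $2\pi i\big(\int_{t_0}^{t_1}\iota_{\dot x}\alpha\,dt\big)p$. So $p$ and $p^{-1}$ have bounded type, and
$$\db p=2\pi i\,I(1_{[t_0,t_1]}\otimes\alpha)\,p.$$
Multiplication by a product of such sections gives the isomorphism in the first assertion.

Now let $\varphi$ be any other function. A reflection of $S^1$ replaces $\varphi(t)$ by $-\varphi(-t)$, so we may assume the conclusion of Lemma \ref{window}. We may also assume that $0$ is an evaluation point. Filter the complex over $M^k$ as in the proof of Theorem \ref{main}. It suffices to show that the vertical complex, with differential $\db_\varphi=\db+2\pi iI(\varphi)\wedge$, is acyclic. The same then holds with coefficients in any smooth vector bundle over $M^k$.

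For $x\in LM$ and a path $y$ from $x(0)$ to $x(0)$, define a loop $j_n(x,y)$ by
$$j_n(x,y)(t)=\begin{cases}y(\gamma_n^{-1}(t)),&0\le t\le1/n,\\ x(2t-2/n),&1/n\le t\le2/n,\\ x(t),&2/n\le t\le1.\end{cases}$$
The maps $j_n$ are holomorphic, form a bounded family, and commute with $\ev$ for large $n$. If $y$ is constant, then $j_n(x,y)\to x$. By Lemma \ref{window}, $j_n^*I(\varphi)$ converges pointwise to $I(\varphi)(x)+I(1\otimes\alpha)(y)$.

Let $f$ be a vertical $q$-form with $\db_\varphi f=0$, and put $\tilde f=\Lim j_n^*f$. Splitting $\tilde f$ by its degrees in $x$ and $y$, we obtain
\begin{equation}\label{twisted}
\db_\alpha\tilde f^{q,0}=-\db_\varphi\tilde f^{q-1,1},\qquad \tilde f^{q,0}(\cdot,\mathrm{const})=f,
\end{equation}
where $\db_\alpha$ acts in $y$ and $\db_\varphi$ acts in $x$.

Some sphere in $M$ has a non-integral $\alpha$-period. Locally in $z\in M$, represent it by a homotopy from the constant path at $z$ to itself, as in Proposition \ref{formula}. Then $e^{\kappa_1}\ne1$. Dividing by $e^{\kappa_1}-1$ and patching, we obtain an admissible $T$ over $M$ with $u(\mathrm{const})=T(\db_\alpha u)$. Applied to \eqref{twisted}, it gives $f=\pm\db_\varphi T\tilde f^{q-1,1}$.
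\end{proof}

\begin{proof}[Proof of Corollary \ref{sphere}]
By \cite[Theorem 0.4(a)]{lz}, the M\"obius group fixes all of $H^{0,1}(L\bp_1)$. By \cite[Theorem 3.3]{lz} and \cite[Lemma 4.1(b)]{z2}, the fixed classes correspond bijectively to the holomorphic homomorphisms $\psi:L\bc^*\to\bc$. The class of $\psi$ has the \v Cech cocycle $\psi((x-b)/(x-a))$ for the covering by the sets $L(\bp_1\setminus\{a\})$.

The differential of $\psi$ is a continuous functional on $W^{1,1}(S^1)$ that vanishes on constants. Together with the value of $\psi$ on one loop of winding number $1$, it determines $\psi$. So $\psi(x)=\int\phi\,\dot x/x\,dt$ for a unique $\phi\in L^\infty(S^1)$.

On $\bp_1\setminus\{a\}$ the Fubini--Study form $\omega$ is a constant multiple of $\db\beta_a$, where $\beta_a=\partial\log\big(|z-a|^2/(1+|z|^2)\big)$ and the numerator is omitted for $a=\infty$. So $I(\phi\otimes\omega)$ is a constant multiple of $\db\int\phi\,\beta_a(\dot x)\,dt$, and its cocycle is a fixed nonzero multiple of that of $\psi$. Together with Theorem \ref{main} this proves the first assertion.

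By \cite[Theorem 1.1]{z2}, every topologically trivial line bundle comes from $H^{0,1}(L\bp_1)$. By \cite[Proposition 2.1]{z2}, $c_1(\ev_0^*\co(1))$ generates $H^2(L\bp_1,\bz)$. So every line bundle has the stated form. The rest follows from Theorems \ref{main} and \ref{line}.
\end{proof}

\section{Fixed classes and invariant forms}\label{invariants}

In this section we turn to reparametrizations. We begin with their action on cohomology.

\begin{cor}\label{fixed}
The subspace of $H_b^{0,*}(LM)$ fixed by the orientation preserving diffeomorphisms of $S^1$ is isomorphic to
$$\bc\oplus\bigoplus_{n\ge1}(V^{\otimes n})^{\bz/n},$$
where $\bz/n$ acts by cyclic permutations with the Koszul signs.
\end{cor}
\begin{proof}
By Theorem \ref{main}, the fixed classes correspond to the invariant graded symmetric kernels on $(S^1)^n$. Vector fields on $S^1$ move $n$ distinct points independently. So a kernel is invariant exactly when it is locally constant, up to a null set, off the diagonals. The components of the complement of the diagonals are the cyclic orders. The symmetric group permutes them transitively, with stabilizer $\bz/n$.
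\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
All paths are now of class $W^{1,p}$. Call a form on paths \emph{invariant} if it is preserved by $x\mapsto x\circ\gamma$ for every piecewise smooth nondecreasing surjection $\gamma:[0,1]\to[0,1]$. For loops this agrees with the condition in the theorem, since such $\gamma$ are $W^{1,p}$ limits of diffeomorphisms and smooth loops are dense.

We repeat the proof of Theorem \ref{main} for $k=1$. Smooth invariant forms replace the forms of bounded type, we take $B=B'=\bc$, and $\bigoplus V^{\otimes n}$ replaces $\ff$. Four constructions have to be adapted.

(i) \emph{Extension of vertical forms} (Proposition \ref{ss}). Given a path $x$ and tangent vectors $v_j$, add a pause at both ends of $x$. Continue each $v_j$ linearly to zero over the pauses. The new vectors are vertical. Evaluating an invariant vertical form on them gives an invariant extension of it.

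(ii) \emph{The form $\hat f$.} The forms $(*_n)^*f$ all coincide, so no limit is needed. The result is invariant in each of the two paths.

(iii) \emph{Proposition \ref{formula}, with $\alpha=0$.} By invariance we may insert pauses in $x$ just before and just after the support of $\xi$. We choose $\rho$ to vary only during these pauses. Write $w=e^{i\tau}\tan\vartheta$. Replacing $w\rho(t)$ by $e^{i\tau}\tan(\vartheta\rho(t))$ only reparametrizes $x^\ep_w$ and $e^\ep_w$, in a way that does not depend on $\ep$. The new family is smooth on the closed cylinder $0\le\vartheta\le\pi/2$.

At $\vartheta=\pi/2$ this family does not depend on $\ep$, and at $\vartheta=0$ we have $e_w^\ep=0$. So $G(w)\to0$ as $w\to\infty$. Also, for invariant $g$ the function $\partial_\ep|_0\,g(e^\ep_w)$ is smooth on the cylinder and vanishes on its boundary. Since
$$\frac{d^2w}{|w|^2}=\frac{d\tau\,d\vartheta}{\sin\vartheta\cos\vartheta},$$
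the right side of \eqref{cp} is the integral of a smooth function over a compact manifold. Hence $T$ preserves smooth dependence on further variables, and invariance in them, and it commutes with their derivatives as before.

(iv) \emph{Proposition \ref{clark}.} Let $Df(\by,\bet)$ be the derivative of $\hat f(\by,\cdot)$ at the constant path in the direction $t\mapsto t\bet$. Put
$$Jw(\bx)=\int_0^1w(\bx(t\,\cdot),\dot\bx(t))\,dt.$$
The form $Jw$ is smooth, because each derivative of $w$ is bounded near the compact set $\{\bx(t\,\cdot)\}$. It is invariant by a change of variables. As before, $D$ and $J$ are chain maps and $DI=I^\flat$. For smooth $\bx$, $0<t<1$ and small $\ep>0$, invariance gives
$$f\big(\bx((t+\ep)\,\cdot)\big)=\hat f\big(\bx(t\,\cdot),\,\bx(t+\ep\,\cdot)\big).$$
So $t\mapsto f(\bx(t\,\cdot))$ has derivative $Df(\bx(t\,\cdot),\dot\bx(t))$. Hence $JDf=f-f_0$.

With these changes the proofs of Proposition \ref{ss}, Lemmas \ref{extend} and \ref{omega}, and Theorem \ref{fiber} apply as written. Proposition \ref{ss} for the diagonal map $Q=M\to M\times M$ then gives the theorem.
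\end{proof}

\begin{thebibliography}{99}

\bibitem{ai} M. Anakkar and S. Ivashkovich, \emph{Non-existence of a holomorphic embedding of the Sobolev loop space into the projective Hilbert space}, arXiv:2406.01404.

\bibitem{ca} F. Campana, \emph{On twistor spaces of the class $\mathcal C$}, J. Differential Geom. \textbf{33} (1991), 541--549.

\bibitem{ch} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977), 831--879.

\bibitem{cl} J. M. C. Clark, \emph{The representation of functionals of Brownian motion by stochastic integrals}, Ann. Math. Statist. \textbf{41} (1970), 1282--1295.

\bibitem{di} S. Dineen, \emph{Complex analysis on infinite dimensional spaces}, Springer, London, 1999.

\bibitem{du} B. Dupire, \emph{Functional It\^o calculus}, Quant. Finance \textbf{19} (2019), 721--729.

\bibitem{ka} M. Kapranov, \emph{Free Lie algebroids and the space of paths}, Selecta Math. \textbf{13} (2007), 277--319.

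\bibitem{ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem{l} L. Lempert, \emph{Holomorphic functions on (generalised) loop spaces}, Math. Proc. R. Ir. Acad. \textbf{104A} (2004), 35--46.

\bibitem{ls} L. Lempert and E. Szab\'o, \emph{Rationally connected varieties and loop spaces}, Asian J. Math. \textbf{11} (2007), 485--496.

\bibitem{lz} L. Lempert and N. Zhang, \emph{Dolbeault cohomology of a loop space}, Acta Math. \textbf{193} (2004), 241--268.

\bibitem{mz} J. J. Millson and B. Zombro, \emph{A K\"ahler structure on the moduli space of isometric maps of a circle into Euclidean space}, Invent. Math. \textbf{123} (1996), 35--59.

\bibitem{mns} C. M\"uller, K.-H. Neeb and H. Sepp\"anen, \emph{Borel--Weil theory for root graded Banach--Lie groups}, arXiv:0903.1188.

\bibitem{w} E. Witten, \emph{The index of the Dirac operator in loop space}, Lecture Notes in Math. \textbf{1326}, Springer, Berlin, 1988, 161--181.

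\bibitem{z1} N. Zhang, \emph{Holomorphic line bundles on the loop space of the Riemann sphere}, J. Differential Geom. \textbf{65} (2003), 1--17.

\bibitem{z2} N. Zhang, \emph{The Picard group of the loop space of the Riemann sphere}, arXiv:math/0602667.

\end{thebibliography}

\end{document}
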